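# Many similar copies in general position: a half-page proof, and the exponent 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ábrego and Fernández-Merchant proved that a planar set $A$ with no $m$ collinear points gives rise to $n$-point sets with no $m$ collinear points and $\Omega(n^{i_P(A)})$ similar copies of a pattern $P$. We give a half-page proof with the same exponent and constant. It replaces each point by a tiny copy of $A$, and it counts affine maps instead of copies. In an independent section we prove their conjecture that the exponent can be raised to $2-\varepsilon$.

## 1. Introduction

Identify the plane with $\mathbb C$ and fix an integer $m\ge3$. Call a finite set *good* if no $m$ of its points lie on a line. Fix a good set $P\subset\mathbb C$ with $|P|\ge3$, the *pattern*. A *copy* of $P$ is a set $zP+w$ with $z,w\in\mathbb C$ and $z\neq0$.

Let $S_P(X)$ be the number of copies of $P$ contained in $X$, and let $S_P(n,m)$ be its maximum over good $n$-point sets $X\subset\mathbb C$. Let $I$ be the number of orientation-preserving isometries that map $P$ onto itself. The *index* of a finite set $A$ with $|A|\ge2$ is

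$$i_P(A)=\frac{\log\big(I\,S_P(A)+|A|\big)}{\log|A|}\ \ge 1 .$$

The main theorem of Ábrego and Fernández-Merchant is the following.

**Theorem 1** ([2, Theorem 1]). *For every good set $A\subset\mathbb C$ with $|A|\ge2$ there is $c=c(P,A)>0$ such that, for all large $n$,*
$$S_P(n,m)\ge c\,n^{i_P(A)}.$$

### Previous results

With no restriction on collinear points, Elekes and Erdős [4] showed that the maximum number of copies of $P$ among $n$ points lies between $n^{2-o(1)}$ and $n(n-1)$. For fixed $m$, a theorem of Ábrego, Elekes and Fernández-Merchant [1] gives $S_P(n,m)=o(n^2)$.

The best lower bounds I know for fixed $m$ are those of [2], obtained by applying Theorem 1 to specially built sets $A$. For $m=3$ they have exponent $1.707$ for the equilateral triangle and $1.563$ for the square. For a general $k$-point pattern the exponent is $\log(k^2+k)/\log(k^2-k+1)$. The same paper obtains $n^{2-\varepsilon}$ when $m\to\infty$ with $n$, and conjectures this bound for fixed $m$.

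The only earlier proof of Theorem 1 that I know is the original one. It iterates Minkowski sums and rests on three auxiliary results.

- Proposition 1 of [2] characterizes similarity by ratios.
- Lemma 1 of [2] proves a product inequality by constructing and counting three families of copies in a sumset.
- Lemma 2 of [2] shows that $A+vB$ is good for almost every $v$ when $A$ and $B$ are good. It splits the collinearity equations into cases and uses Möbius transformations to place the bad values of $v$ in a set of measure zero.

### What is new

Section 2 proves Theorem 1 from scratch. It keeps from [2] the iterated Minkowski sums and the final passage to general $n$. The three auxiliary proofs are replaced by two observations.

1. The quantity $I\,S_P(X)+|X|$ counts the complex affine maps from $P$ to $X$, *constant maps included*. The product inequality then follows from the fact that a sum of affine maps is affine. No ratios or separate families of copies are needed.
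2. If the new summand is *tiny* and shares no direction with the old set, a line either meets only one cluster or meets each cluster at most once. No collinearity equations, Möbius transformations or measure theory are needed. Replacing points by small clusters is a standard device in discrete geometry; here it removes the technical part of the proof.

Section 3, which is not needed for Theorem 1, proves Conjecture 1 of [2]. To my knowledge this result is new.

**Theorem 2.** *For every $m\ge3$, every good pattern $P$ and every $\varepsilon>0$, we have $S_P(n,m)\ge n^{2-\varepsilon}$ for all large $n$.*

Both proofs use one trivial fact. A good set stays good when we add a point lying on none of the lines it spans. Hence

$$S_P(n,m)\ge S_P(X)\quad\text{for every good }X\subset\mathbb C\text{ with }|X|\le n. \tag{1}$$

## 2. Proof of Theorem 1

**Count maps.** A *placement* in a finite set $X$ is a map $P\to X$ of the form $p\mapsto zp+w$, where $z=0$ is allowed. There are $|X|$ constant placements. Each copy of $P$ in $X$ is the image of exactly $I$ others, since a similarity of $P$ onto itself preserves the diameter and so is an isometry. The number of placements is therefore

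$$N(X)=I\,S_P(X)+|X|.$$

In particular $N(A)=a^{\alpha}$, where $a=|A|$ and $\alpha=i_P(A)$.

**Replace points by clusters.** Let $X$ be good. Rotate $A$ so that no segment joining two of its points is parallel to a segment joining two points of $X$. This excludes only finitely many angles. Draw a disc of radius $r>0$ about each point of $X$, with $r$ so small that

- (a) the discs are disjoint and no line meets $m$ of them;
- (b) no line parallel to a segment of $A$ meets two of them.

Such an $r$ exists because both conditions hold for the centres, and non-collinearity and non-parallelism survive small perturbations. Shrink the rotated $A$ to a set $A'$ within distance $r$ of $0$. The disc about each $x\in X$ then contains the *cluster* $x+A'$. Let $Y=X+A'$ be the union of the clusters, so that $|Y|=a|X|$.

A line through two points of one cluster misses all other clusters by (b). It therefore contains fewer than $m$ points of $Y$, because $A$ is good. Any other line contains at most one point of each cluster, and so fewer than $m$ points of $Y$ by (a). Thus $Y$ is good.

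If $f$ and $g$ are placements in $X$ and $A'$, then $f+g$ is a placement in $Y$. It determines $f$, because $f(p)$ is the centre of the disc containing $f(p)+g(p)$. Hence it also determines $g$, and

$$N(Y)\ge N(X)\,N(A')=a^{\alpha}N(X).$$

**Repeat.** Choose $d$ with $a^d\le n<a^{d+1}$. Starting from a single point, $d$ replacements give a good set with $a^d$ points and at least $a^{d\alpha}$ placements. By (1),

$$I\,S_P(n,m)\ \ge\ a^{d\alpha}-a^d\ \ge\ (n/a)^{\alpha}-n .$$

If $\alpha>1$, this proves the theorem with $c=1/(2Ia^{\alpha})$, the constant obtained in [2]. If $\alpha=1$, use $P$ in place of $A$, since $i_P(P)>1$. ∎

## 3. Proof of Theorem 2

The proof combines three known ideas. Sets of polynomial values contain many copies of a pattern, as in Elekes and Erdős [4]. A line meets a high-dimensional sphere at most twice, as in Behrend [3]. A generic projection carries this property to the plane, as in Erdős, Füredi, Pach and Ruzsa [5]. Here we put one sphere above each point of $P$, and we project complex-linearly so that copies of $P$ survive.

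Write $P=\{p_1,\dots,p_k\}$ and put $\delta=\varepsilon/2$.

**Step 1: there is a finite $B\subset\mathbb C$ with $|B|\ge2$ and $|B+pB|\le|B|^{1+\delta}$ for every $p\in P$.**

For $r\ge0$, consider the polynomials in $k$ variables of degree at most $r$ with coefficients in $\{0,1,\dots,2^r\}$. Let $B_r$ be the set of their values at $(p_1,\dots,p_k)$. There are at most $(r+1)^k$ monomials of degree at most $r$, so

$$1\le\log_2|B_r|\le(r+1)^{k+1}.$$

Also $B_r+pB_r\subseteq B_{r+1}$ for every $p\in P$. If no $B_r$ had the required property, then $|B_{r+1}|>|B_r|^{1+\delta}$ for every $r$. This would give $\log_2|B_r|\ge(1+\delta)^r$, contradicting the upper bound for large $r$.

Fix such a set $B$ and put $b=|B|$.

**Step 2: a good set in high dimension.**

Let $d\ge1$. Classify the pairs $(w,z)\in B^d\times B^d$ by how often each element of $B\times B$ occurs in the list $(w_1,z_1),\dots,(w_d,z_d)$. There are at most $(d+1)^{b^2}$ classes, so some class $E$ satisfies

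$$|E|\ge b^{2d}/(d+1)^{b^2}.$$

For $(w,z)\in E$ define the graph

$$G_{w,z}=\{(p,\ w+pz):p\in P\}\subset\mathbb C\times\mathbb C^{d}.$$

These are distinct $k$-point sets, because two points of $G_{w,z}$ determine $w$ and $z$. Let $Z$ be their union. Since $w+pz\in(B+pB)^d$, Step 1 gives

$$|Z|\le k\,b^{(1+\delta)d}.$$

We claim that no real line contains $m$ points of $Z$. For fixed $p$, the quantity $\|w+pz\|^2=\sum_j|w_j+pz_j|^2$ is the same for all $(w,z)\in E$. So the points of $Z$ with first coordinate $p$ lie on a sphere, and a line with constant first coordinate contains at most two points of $Z$. Any other real line is mapped injectively onto a line in $\mathbb C$ by the first coordinate. Its points in $Z$ are mapped into the good set $P$, so there are fewer than $m$ of them.

**Step 3: projection to the plane.**

We choose a complex-linear map $\pi:\mathbb C^{1+d}\to\mathbb C$ that is injective on $Z$ and keeps every non-collinear triple of $Z$ non-collinear. This imposes finitely many conditions of two kinds:

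- $|\pi(u)|^2\ne0$, for a given vector $u\neq0$;
- $\operatorname{Im}\big(\overline{\pi(u)}\,\pi(v)\big)\ne0$, for given vectors $u,v$ that are linearly independent over $\mathbb R$.

Each left-hand side is a real polynomial in the real and imaginary parts of the coefficients of $\pi$. A finite product of nonzero polynomials is nonzero, so it suffices to satisfy each condition separately.

For the first kind, take $\pi(u)=1$. For the second, if $u,v$ are independent over $\mathbb C$, take $\pi(u)=1$ and $\pi(v)=i$. Otherwise $v=\lambda u$ with $\lambda\notin\mathbb R$, and $\pi(u)=1$ suffices. So $\pi$ exists.

The set $X=\pi(Z)$ is good, since $m$ collinear points of $X$ would come from $m$ collinear points of $Z$. By injectivity, the sets

$$\pi(G_{w,z})=\pi(1,z)\,P+\pi(0,w),\qquad (w,z)\in E,$$

are distinct and have $k$ points each. They are therefore distinct copies of $P$, and $S_P(X)\ge|E|$.

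**Step 4: choice of $d$.**

For large $n$, take the largest $d$ with $k\,b^{(1+\delta)d}\le n$. Then $d=O(\log n)$ and $b^{d+1}>(n/k)^{1/(1+\delta)}$. By (1),

$$S_P(n,m)\ \ge\ \frac{b^{2d}}{(d+1)^{b^2}}\ \ge\ n^{2/(1+\delta)-o(1)} .$$

Since $2/(1+\delta)>2-2\delta=2-\varepsilon$, the theorem follows. ∎

**Remark.** Theorem 2 improves the exponent of Theorem 1 for every $A$, because $i_P(A)<2$. To see this, normalize $P$ by a similarity so that $0,1$ is a closest pair in $P$, and let $\lambda$ be a third point of $P$. A placement is determined by its values at $0$ and $1$, so $N(A)\le|A|^2$.

Suppose equality holds, and let $x,y$ be a farthest pair in $A$. Then both $x+\lambda(y-x)$ and $y+\lambda(x-y)$ lie in $A$. Their distance is $|2\lambda-1|\,|x-y|$, and

$$|2\lambda-1|^2=2|\lambda|^2+2|\lambda-1|^2-1\ge3,$$

a contradiction. Thus Section 3 also gives a second proof of Theorem 1. By [1], the bound in Theorem 2 cannot be improved to $cn^2$.
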